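# Conditions for a nonlinear autoregressive process to be a function of its innovations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional nonlinear AR(1) process is a solution of $X_t=r(X_{t-1})+\varepsilon_t$ with i.i.d. innovations $\varepsilon_t$. Its stationary version is *causal* if $X_t$ is a measurable function of $\varepsilon_t,\varepsilon_{t-1},\ldots$. Contraction conditions are known to be sufficient for causality. For innovations with a positive density, and under regularity conditions on $r$, we give a necessary and sufficient condition in every dimension: the top Lyapunov exponent is at most $0$, and any two trajectories can be steered arbitrarily close to each other. The second requirement is automatic when $d=1$. The critical case of a zero exponent needs no irreducibility assumption, but the result fails there if the derivative of $r$ is merely continuous.

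## 1. Introduction

The subject of this paper is the *$d$-dimensional nonlinear* AR(1) *process*, a basic model in time series analysis [20], and the question whether it can be recovered from the noise that drives it.

Let $r:\mathbb R^d\to\mathbb R^d$ be a function, and let $\{\varepsilon_t;t\in\mathbb Z\}$ be i.i.d. $d$-dimensional random variables (the *innovations*). The process is defined by
$$X_t=r(X_{t-1})+\varepsilon_t\qquad\forall t\in\mathbb Z,\tag{1.1}$$
where $\varepsilon_t$ is independent of $\{X_u;u<t\}$. Under mild conditions this Markov chain has a stationary version, unique in law [16]. We call it *causal* if there is a measurable function $\Theta$ such that
$$X_0=\Theta(\varepsilon_0,\varepsilon_{-1},\ldots)\qquad\text{a.s.}\tag{1.2}$$

The problem of writing a stationary process as a one-sided function of an i.i.d. sequence goes back to Wiener [21]; see also [19]. Such a representation is the starting point for Wu's functional dependence measures [22]. It is usually obtained, with the innovations of the model as the i.i.d. sequence, from a global contraction condition [6, 8, 23]. For irreducible affine recursions with random coefficients, Bougerol and Picard [5] showed that a negative Lyapunov exponent is necessary and sufficient. For (1.1), the corresponding quantity is the top Lyapunov exponent $\lambda$ of the matrices $Dr(X_t)$.

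The role of $\lambda$ has been studied mainly for smooth random dynamical systems. A negative exponent makes the conditional law of the state given the noise atomic [14], and leads to synchronization under further conditions [9, 17]. For random diffeomorphisms of a compact manifold with absolutely continuous stationary law, a positive exponent gives positive entropy [13]. The case $\lambda=0$ has been treated for stochastic flows on compact manifolds whose derivative process is nondegenerate [1, 2], and for random circle endomorphisms [11].

For uniformly ergodic scalar models of the form (1.1), Doukhan and Truquet [7] recently showed that $\lambda>0$ obstructs the almost sure synchronization of forward paths. They point out that this does not by itself exclude (1.2). We know of no necessary and sufficient condition for (1.2), even for $d=1$.

Our main result, Theorem 2.1, gives such a condition for every $d$. The process is causal if and only if $\lambda\le0$ and a simple accessibility property holds. So, in contrast to the affine case, the critical value belongs to the causal side. The case $\lambda<0$ is close to known results, and for $\lambda>0$ we adapt Mañé's proof of Pesin's formula [15]. The principal novelty is the case $\lambda=0$, where we allow $r$ to be noninvertible and the matrices $Dr(x)$ to be reducible. The observation behind it is that a linear structure preserved by all the $Dr(x)$ is preserved by $r$ itself. This reduces the problem to blocks on which the logarithm of the norm behaves like a centered random walk.

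Section 2 contains the theorem and its proof. Special cases and counterexamples are given in Section 3, and some remaining questions in Section 4.

## 2. Main result and proof

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For an invertible matrix $A$, let $N(A)=\max(\|A\|,\|A^{-1}\|)$. The letter $C$ denotes finite constants that may change from line to line. For $m\le n$, let $X_{m,n}(x)$ be the state at time $n$ of the recursion (1.1) started from $x$ at time $m$.

Define $\phi_x(h)=r(x+h)-r(x)$. If $X$ and $X'$ solve (1.1) with the same innovations, then $h_t=X_t'-X_t$ satisfies
$$h_{t+1}=\phi_{X_t}(h_t).\tag{2.1}$$
We say that *the origin is accessible* if, for each $h\in\mathbb R^d$ and $\delta>0$, there are $n\ge1$ and $x_1,\ldots,x_n\in\mathbb R^d$ such that $|\phi_{x_n}\circ\cdots\circ\phi_{x_1}(h)|<\delta$.

The first of our three conditions is a standard one for ergodicity.

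**C1.** The variable $\varepsilon_0$ has a density $f$ which is bounded away from $0$ on compact sets, and $\mathbb E|\varepsilon_0|^s<\infty$ for some $s\in(0,1]$. Moreover, $|r(x)|\le\rho|x|+C$ for some $\rho<1$.

Let $\mathsf P$ be the transition kernel, and let $V(x)=1+|x|^s$. By C1, there are $\beta<1$, $b_0<\infty$ and a compact set $\mathcal K$ such that
$$\mathsf PV\le\beta V+b_0I_{\mathcal K}.\tag{2.2}$$
Hence the chain is geometrically ergodic [16]. Its stationary law $\pi$ is equivalent to Lebesgue measure, and both $\int V\,\mathrm d\pi$ and $\sup_n\mathbb EV(X_{0,n}(0))$ are finite. From now on, $\{X_t;t\in\mathbb Z\}$ is the stationary version.

**C2.** The derivative $Dr$ exists, is bounded, and is uniformly Hölder continuous with some exponent $\alpha\in(0,1]$.

**C3.** $\mathbb E\bigl|\log|\det Dr(X_0)|\bigr|^q<\infty$ for some $q>2$.

By C2 and the chain rule, there is a constant $c_0>0$ such that every composition $\psi$ of $k$ maps of the form $h\mapsto r(x+h)+y$ satisfies
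$$\|D\psi(h)\|\le e^{c_0k},\qquad\|D\psi(h)-D\psi(h')\|\le e^{c_0k}|h-h'|^\alpha.\tag{2.3}$$
By C2 and C3, $Dr(x)$ is invertible for almost every $x$, and $\log N(Dr(X_0))$ has a finite moment of order $q$. The *top Lyapunov exponent* is the almost sure limit
$$\lambda=\lim_{n\to\infty}\frac1n\log\|Dr(X_{n-1})\cdots Dr(X_0)\|.$$

**Theorem 2.1.** *Under* C1–C3, *the following are equivalent:*

(i) *the stationary process is causal;*

(ii) *$X_{-n,0}(x)$ converges in probability as $n\to\infty$, for every $x$;*

(iii) *$X_{0,n}(x)-X_{0,n}(y)\to0$ in probability as $n\to\infty$, for all $x,y$;*

(iv) *$\lambda\le0$, and the origin is accessible.*

**Remark 2.1.** The equivalence of (i), (ii) and (iii) uses only C1 and the continuity of $r$. The origin is always accessible if $d=1$, and also if $\|Dr\|\le\rho'<1$ outside a compact set; see Example 3.1. In these cases, the process is causal if and only if $\lambda\le0$.

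**Proof of Theorem 2.1.** **(i) ⇒ (ii), (iii).** By (1.2), there are measurable functions $\Theta_n=\Theta_n(\varepsilon_0,\ldots,\varepsilon_{-n+1})$ which converge to $X_0$ in probability. Let
$$p_n(y)=\mathbb E\bigl(|X_{-n,0}(y)-\Theta_n|\wedge1\bigr).$$
Since $X_{-n}$ is independent of the later innovations, $\int p_n\,\mathrm d\pi\to0$. Since $\pi$ is equivalent to Lebesgue measure, also $\int p_n(y)f(y-r(x))\,\mathrm dy\to0$ for each $x$. This says that $X_{-n-1,0}(x)-\Theta_n\to0$ in probability. Thus (ii) holds, with the limit $X_0$ for every $x$, and (iii) follows by shifting time.

**(ii) ⇒ (i).** Let $\Theta(\varepsilon_0,\varepsilon_{-1},\ldots)$ be the limit for $x=0$. By continuity, $\Theta(\varepsilon_t,\varepsilon_{t-1},\ldots)$ solves (1.1), and it is a stationary Markov chain with kernel $\mathsf P$. The joint law of such a chain and its innovations is unique, so (1.2) holds.

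**(iii) ⇒ (i).** Let $X'$ be a copy of $X$ which is conditionally independent of $X$ given all the innovations. The pair $(X,X')$ is stationary. The conditional law of $\{X_u;u<t\}$ given the innovations depends only on $\{\varepsilon_u;u<t\}$. Therefore $\{\varepsilon_u;u\ge t\}$ is independent of $\{(X_u,X'_u);u<t\}$, and
$$\text{(i) holds if and only if }X_0=X_0'\text{ a.s.}\tag{2.4}$$
By (iii), $X_n'-X_n\to0$ in probability. Stationarity then gives $X_0=X_0'$ a.s.

**(iii) ⇒ (iv).** Accessibility follows from (iii) and (2.1). Suppose that $\lambda>0$. We will show that $X_0$ then lies, with probability at least $\frac12$, in a set which is independent of $X_0$ and has arbitrarily small volume.

We use the Oseledets–Pesin reduction theorem [12]. Let $\{M_t;t\in\mathbb Z\}$ be stationary and ergodic, with $\mathbb E\log N(M_0)<\infty$, and let $\eta>0$. The theorem gives invertible matrices $Q_t$, forming a stationary function of this sequence, such that $B_t=Q_{t+1}^{-1}M_tQ_t$ is block diagonal. There is one block for each Lyapunov exponent $\lambda_i$, and its singular values lie in $[e^{\lambda_i-\eta},e^{\lambda_i+\eta}]$.

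Take $M_t=Dr(X_t)$. We obtain an orthogonal splitting $\mathbb R^d=E\oplus F$ with $E\ne\{0\}$, preserved by all the $B_t$, and constants $a>b\ge0$ such that
$$|B_tu|\ge e^a|u|\quad\forall u\in E,\qquad|B_tu|\le e^b|u|\quad\forall u\in F.$$
Let $\kappa=(a+b)/2$, and choose $\eta_0>0$ with $2\eta_0\le\min(e^a-e^\kappa,e^\kappa-e^b)$. If $B$ is a product of $k\ge1$ of the matrices $B_t$, and $\|\Delta\|\le\eta_0$, then $u'=(B+\Delta)u$ satisfies
$$|u_F|\le|u_E|\quad\Longrightarrow\quad|u'_F|\le e^{\kappa k}|u_E|\le|u'_E|.\tag{2.5}$$

Let $H$ denote Shannon entropy. For a random variable $Z$ in $\mathbb Z^d$, Gibbs' inequality gives
$$H(Z)\le v\,\mathbb E\log(1+|Z|)+\log\sum_{z\in\mathbb Z^d}(1+|z|)^{-v}\qquad\forall v>d.$$
The last term tends to $0$ as $v\to\infty$. Hence $H(Z)$ tends to $0$ whenever $\mathbb E\log(1+|Z|)$ does.

Call a time $t$ *regular* if $N(Q_t)\le\ell$. If $t$ is regular, let $k_t$ be the distance to the next regular time, and otherwise let $k_t=0$. By Kac's lemma $\mathbb Ek_0=1$, so $\mathbb E|k_0-1|=2\mathbb P(k_0=0)$. We can therefore fix $\ell$ so large that $\mathbb P(k_0=0)\le\frac18$ and $H(k_0)\le\kappa/10$. Then fix $\delta>0$ with $\ell^2(\sqrt d\,\delta)^\alpha\le\eta_0$, and put $\delta_k=\delta e^{-c_0k/\alpha}$.

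Let $Y_t=X_{0,t}(0)$, and let $Z_t$ be a point of $\mathbb Z^d$ nearest to $(X_t-Y_t)/\delta_{k_t}$. By (iii), $Z_t\to0$ in probability. The variables $\log(1+|Z_t|)$ are uniformly integrable, since they are bounded by
$$C+Ck_t+\log(1+|X_t|)+\log(1+|Y_t|).$$
Hence $H(Z_t)\to0$, and for large $n$ the word $\{(k_t,Z_t);0\le t<n\}$ has entropy at most $\kappa n/8$. Let $\mathcal W_n$ be the set of those values of this word which have probability at least $e^{-\kappa n/2}$. It has at most $e^{\kappa n/2}$ elements. By Markov's inequality, it has probability at least $\frac34$.

To each possible value $w=\{(k_t,z_t);0\le t<n\}$ we associate the set
$$S_w=\Bigl\{x:\ X_{0,t}(x)-Y_t\in\delta_{k_t}\bigl(z_t+[-\tfrac12,\tfrac12]^d\bigr),\ 0\le t<n\Bigr\}.$$
It depends only on $w$ and $\varepsilon_1,\ldots,\varepsilon_{n-1}$.

Now let $w$ be the observed word, so that $X_0\in S_w$, and suppose that $0$ and $n-1$ are both regular. For $y,z\in S_w$, put $u_t=Q_t^{-1}(X_{0,t}(y)-X_{0,t}(z))$. At a regular time $t<n-1$, the points $X_{0,t}(y)$, $X_{0,t}(z)$ and $X_t$ lie in one cube of side $\delta_{k_t}$. So (2.3) gives
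$$u_{t+k_t}=(B_{t+k_t-1}\cdots B_t+\Delta)u_t,\qquad\|\Delta\|\le\eta_0.$$
If $y-z\in Q_0E$, then (2.5) yields $e^{\kappa(n-1)}|u_0|\le|u_{n-1}|\le\ell\sqrt d\,\delta$. Thus $S_w$ meets each translate of $Q_0E$ in a set of diameter at most $Ce^{-\kappa n}$. As $S_w$ lies in a cube of side at most $\delta$, its volume is at most $C_1e^{-\kappa n}$, for a constant $C_1$.

Let $S$ be the union of those $S_w$, $w\in\mathcal W_n$, whose volume is at most $C_1e^{-\kappa n}$. We have shown that $\mathbb P(X_0\in S)\ge\frac12$. But $S$ is independent of $X_0$, and has volume at most $C_1e^{-\kappa n/2}$. For large $n$, this contradicts the absolute continuity of $\pi$.

**(iv) ⇒ (i).** Assume (iv), and suppose that (i) fails. With $X'$ as in (2.4), the stationary process $h_t=X_t'-X_t$ is then not a.s. zero. We derive a contradiction in six steps.

*Step 1: reduction to i.i.d. maps.* We use Nummelin's splitting [18]. Let $\underline f(u)=1\wedge\inf_{|z|\le2u}f(z)$. Then $f(y-r(x))\ge\underline f(|r(x)|)\underline f(|y|)$ and $\underline f(|y|)\le f(y)$. We can therefore write
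$$f(y-r(x))\ge2\theta(x)\gamma(y)\qquad\forall x,y,$$
where $\gamma\le Cf$ is a strictly positive probability density, and $\theta$ is bounded away from $0$ on compact sets.

Using independent uniform variables, *mark* each time $t$ with probability $\theta(X_{t-1})\gamma(X_t)/f(\varepsilon_t)$. Given the history of $X$, $X'$ and the marks before time $t$, and given that $t$ is marked, $X_t$ has density $\gamma$. Hence the marked times cut $X$ into i.i.d. *cycles*, each starting at a marked time. For every $k\ge1$, the law of a cycle has a strictly positive density on $(\mathbb R^d)^k$.

The cycle length has an exponential moment. Indeed, let $\mathsf Q=\mathsf P-\theta\otimes\gamma$ and $b_1=2b_0/\inf_{\mathcal K}\theta$. Then (2.2) gives $\mathsf Q(V+b_1)\le\beta'(V+b_1)$ for some $\beta'<1$, and $\int V\gamma<\infty$.

With a cycle $(x_1,\ldots,x_k)$ we associate the map $\Phi=\phi_{x_k}\circ\cdots\circ\phi_{x_1}$. Condition on the event that $0$ is marked, and let $\nu$ be the law of $h_0$. The values of $h$ at successive marked times form a stationary sequence. Also, $h_0$ is determined by the history before time $0$, so it is independent of the maps $\Phi_1,\Phi_2,\ldots$ of the subsequent cycles. By (2.1), $\nu$ is therefore a stationary law for the iteration of these i.i.d. maps. Since they all fix the origin, and $h$ is not a.s. zero, $\nu$ is not the point mass $\delta_0$.

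*Step 2: passage to a connected group.* Let $\Gamma$ be the semigroup generated by the invertible matrices $Dr(x)$, $x\in\mathbb R^d$. Its Zariski closure $G$ in $GL_d(\mathbb R)$ is a group, and the Zariski identity component $G^0$ is a normal subgroup of finite index [4]. The support of the law of $D\Phi_1(0)$ is contained in $G$, and contains every invertible $Dr(x)$.

Let $T$ be the first $n\ge1$ such that $D(\Phi_n\circ\cdots\circ\Phi_1)(0)\in G^0$. This is the return time of a random walk on the finite group $G/G^0$, so it has an exponential moment. Put
$$\Psi=\Phi_T\circ\cdots\circ\Phi_1,\qquad A=D\Psi(0),$$
and let $\tau$ be the total length of these $T$ cycles. Successive returns give i.i.d. copies $(\Psi_n,A_n)$. They have the following four properties.

(a) *The law $\nu$ is stationary for $\Psi$.* The product of the uniform law on $G/G^0$ and $\nu$ is stationary for the joint chain. We induce this chain on the fibre over the identity.

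(b) *The support of the law of $A$ generates a Zariski dense subsemigroup of $G^0$.* It contains $\Gamma\cap G^0$, as is seen by cutting a word at its successive returns to $G^0$.

(c) *The variable $\tau$ has an exponential moment, the top Lyapunov exponent of $\{A_n\}$ is $\lambda\mathbb E\tau\le0$, and $\mathbb E(\log N(A))^p<\infty$ for $2<p<q$.* The first two claims are immediate. For the third, let $g=\log N(Dr)$. The cycle formula for $\pi$ and Wald's identity give $\mathbb E\sum_{t<\tau}g(X_t)^q<\infty$. Now apply Hölder's inequality to
$$\log N(A)\le\tau\Bigl(\sum_{t<\tau}g(X_t)^q\Bigr)^{1/q}.$$
We fix such a $p$.

(d) *From every starting point, the iteration of the $\Psi_n$ enters every neighbourhood of $0$ with positive probability.* By accessibility and the positivity of the cycle densities, $\Phi_1$ has this effect. After that, with positive probability, the walk on $G/G^0$ is at the identity within a bounded number of steps of (1.1). By (2.3), these steps increase the norm by a bounded factor.

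*Step 3: splitting the maps.* Choose $G$-invariant subspaces $\{0\}=L_0\subset L_1\subset\cdots\subset L_J=\mathbb R^d$ with irreducible quotients. Invertible matrices are dense among the $Dr(x)$, so every $Dr(x)$ preserves each $L_j$. Integrating the derivative, we get
$$r(x+u)-r(x)\in L_j\qquad\forall x\in\mathbb R^d,\ u\in L_j.$$
Let $j\ge1$ be the least index with $\nu(L_j)=1$, and let $W=L_j/L_{j-1}$. Each $\phi_x$ induces a $C^1$ map $\bar\phi_x:W\to W$. Its derivative at the class of $h\in L_j$ is the action of $Dr(x+h)$ on $W$. The image of $\nu$ in $W$ is not $\delta_0$.

By Clifford's theorem, $W=W_1\oplus\cdots\oplus W_k$, where the $W_i$ are the isotypic components for $G^0$, and $G$ permutes them. By continuity, each block row of $D\bar\phi_x$ has at most one nonzero block, at every point of $W$.

We claim that each component $u$ of $\bar\phi_x$ depends on only one of the $k$ block variables. The open sets $O_i=\{D_iu\ne0\}$ are disjoint, and on $O_i$ the function $u$ depends locally only on the $i$th variable. Fix $w\in O_i$, and consider the slice of all points with the same $i$th coordinate as $w$. The subset of this slice where $D_iu=D_iu(w)$ is both open and closed in it. So the whole slice lies in $O_i$. Two slices with different indices $i$ always intersect. Hence at most one $O_i$ is nonempty, which proves the claim.

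Thus, when $Dr(x)$ is invertible, $\bar\phi_x$ permutes the block variables in the same way as $Dr(x)$. Since $A\in G^0$, the map induced by $\Psi$ on $W$ acts a.s. on each $W_i$ separately. Choose $i$ such that the image of $\nu$ in $W_i$ is not $\delta_0$.

From now on, $\Psi_n$, $A_n$ and $\nu$ denote the corresponding objects on $W_i$, which we equip with a Euclidean norm. Properties (a) and (d) remain true. By (2.3) and (c),
$$|\Psi_n(h)-A_nh|\le\Lambda_n|h|^{1+\alpha}\quad\forall h\in W_i,\qquad\mathbb E(\log^+\Lambda_1)^p<\infty,\tag{2.6}$$
where the triples $(\Psi_n,A_n,\Lambda_n)$ are i.i.d.

*Step 4: the linear parts.* Let $a_n=\log\|A_n\cdots A_1\|$. We show that
$$\mathbb E(a_n^+)^p\le Cn^{p/2},\tag{2.7}$$
and that
$$\frac{a_n}{\sqrt n}\xrightarrow{\ \mathbb P\ }-\infty,\qquad\text{or}\qquad\frac{a_n}{\sqrt n}\xrightarrow{\ d\ }\mathcal N(0,\sigma^2)\text{ with }\sigma>0.\tag{2.8}$$

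The space $W_i$ is a direct sum of copies of one irreducible $G^0$-module $U$, so the norms on $W_i$ and on $U$ agree up to bounded factors. By (b) and the connectedness of $G^0$, the semigroup $\Gamma_0$ generated by the support of the law of $A_1$ acts strongly irreducibly on $U$. That is, it preserves no finite union of proper nonzero subspaces. By (c), its top exponent $\lambda_U$ is at most $0$.

We use three results of Benoist and Quint ([3], Theorem 1.1 and Section 4; see also [4], Chapter 4). They hold for strongly irreducible i.i.d. products with $\mathbb E(\log N(A_1))^2<\infty$.

- For some $l\ge1$, there is a strongly irreducible proximal representation $A\mapsto A'$ of $\Gamma_0$, which is a subquotient of the $l$th exterior power, such that $C^{-1}\|A\|^l\le\|A'\|\le C\|A\|^l$.
- There is a continuous function $\chi$ on the projective space of this representation such that $\mathbb E(\log|A_1'v|+\chi(A_1'v))=l\lambda_U+\chi(v)$ for all unit vectors $v$.
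- If $\Gamma_0$ has unbounded image in $PGL(U)$, then $(a_n-n\lambda_U)/\sqrt n$ converges in distribution to a centered normal law with positive variance.

By the second result, $\log|A_n'\cdots A_1'v|-nl\lambda_U$ differs by a bounded amount from a martingale whose increments are bounded in $L^p$. Burkholder's inequality, applied to the vectors $v$ of a basis, together with the first result gives (2.7).

If $\lambda_U<0$, the first alternative in (2.8) holds. Let $\lambda_U=0$. If the image of $\Gamma_0$ in $PGL(U)$ is unbounded, the second alternative holds. If it is bounded, then $a_n$ differs by a bounded amount from
$$(\dim U)^{-1}\sum_{m\le n}\log|\det(A_m|_U)|.$$
The second alternative then holds again, unless $|\det(A_1|_U)|=1$ a.s.

In this remaining case, $\Gamma_0$ preserves an inner product on $U$, and by (b) so does $G^0$. The translates of $U$ under $G$ span $W$, and $G/G^0$ is finite. So $G$ acts boundedly on $W$, and preserves an inner product there. Each $\bar\phi_x$ then has an orthogonal derivative at every point, and is consequently a linear isometry. This contradicts accessibility, and (2.8) follows.

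We also need a maximal form of (2.7). Let
$$R_m=\max_{0\le k<n\le m}\log^+\|A_n\cdots A_{k+1}\|.$$
Every integer interval in $(0,m]$ is a union of dyadic intervals, with at most two of each length. Submultiplicativity and (2.7) therefore give
$$(\mathbb ER_m^p)^{1/p}\le C\sum_{2^i\le m}\bigl(m2^{-i}\,2^{ip/2}\bigr)^{1/p}\le C\sqrt m.\tag{2.9}$$

*Step 5: long stays near the origin.* Let $\zeta_n=\Psi_n(\zeta_{n-1})$. We prove that there are $K>1$ and $y_0$ with the following property.

> (∗) For each $y\ge y_0$ there is an integer $n(y)\ge K^2y^2$ such that, if $|\zeta_0|\le e^{-y}$, then with probability at least $2K^{-2}$ we have $|\zeta_n|\le e^{-y/2}$ for all $n\le n(y)$, and $|\zeta_{n(y)}|\le e^{-Ky}$.

Put $\eta=\alpha/20$. The constant $K$ and an integer $M$ will be fixed below, and $y$ is large in terms of both. Let $m=\lceil K^2y^2/M\rceil$ and $n(y)=Mm$. Divide the time interval into $M$ blocks of length $m$. The first block is called *good* if $R_m\le\eta y$ and $\max_{n\le m}\Lambda_n\le e^{\eta y}$. We also put $\xi_1=\max(a_m,-\eta y)$. The same definitions, shifted in time, apply to the other blocks.

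Suppose that the first block is good, and that $|\zeta_0|\le e^{-3y/4}$. We show by induction that $|\zeta_n|\le2e^{\eta y}|\zeta_0|$ for $n\le m$. If this holds before time $n$, then (2.6) gives
$$|\zeta_n-A_n\cdots A_1\zeta_0|\le\sum_{k=1}^ne^{2\eta y}|\zeta_{k-1}|^{1+\alpha}\le4m\,e^{4\eta y-3\alpha y/4}|\zeta_0|\le e^{-\eta y}|\zeta_0|.$$
This completes the induction, and also shows that $|\zeta_m|\le2e^{\xi_1}|\zeta_0|$.

Now let $|\zeta_0|\le e^{-y}$. Suppose that all $M$ blocks are good, and that
$$\max_{i\le M}(\xi_1+\cdots+\xi_i)\le\eta y,\qquad\xi_1+\cdots+\xi_M\le-Ky.\tag{2.10}$$
At the end of each block, the norm is then at most $2^Me^{\eta y-y}\le e^{-3y/4}$. Inside the blocks it is at most $2e^{\eta y-3y/4}\le e^{-y/2}$. At time $n(y)$ it is at most $2^Me^{-Ky-y}\le e^{-Ky}$. So the event in (∗) occurs.

It remains to estimate probabilities. By (2.6) and (2.9), the probability that some block is not good has upper limit at most $C(K/\eta)^pM^{1-p/2}$ as $y\to\infty$. For fixed $K$, this tends to $0$ as $M\to\infty$.

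Under the first alternative in (2.8), all the $\xi_i$ equal $-\eta y$ with probability tending to $1$. Then (2.10) holds if $M\ge K/\eta$. So (∗) holds with $K=2$ and $M$ large.

Under the second alternative, let $\mathcal B$ be a standard Brownian motion. The logarithms of the norms of the $M$ block products, divided by $y$, converge in distribution to the increments of $\sigma K\mathcal B$ over $M$ equal subintervals of $[0,1]$. The probability that one of these increments is at most $-\eta$ tends to $0$ as $M\to\infty$. By the reflection principle,
$$\mathbb P\Bigl(\max_{[0,1]}\mathcal B<\frac{\eta}{\sigma K},\ \mathcal B_1<-\frac1\sigma\Bigr)=\mathbb P\Bigl(\frac1\sigma<\mathcal B_1<\frac1\sigma+\frac{2\eta}{\sigma K}\Bigr)\ge\frac cK\qquad\forall K\ge1,$$
where $c>0$ depends only on $\sigma$ and $\eta$. Choose first $K\ge\max(2,4/c)$, then $M$, and then $y_0$. The event in (∗) has probability at least $c/(2K)\ge2K^{-2}$, as required.

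*Step 6: conclusion.* Since $\nu\ne\delta_0$, we can fix $y\ge y_0$ such that the ball $\mathcal D=\{|h|\le e^{-y/2}\}$ satisfies $\nu(\mathcal D)<1$. Apply (∗) successively with $y,Ky,\ldots,K^{j-1}y$. A chain started from $|\zeta_0|\le e^{-y}$ stays in $\mathcal D$ for at least $K^{2j}y^2$ steps, with probability at least $(2K^{-2})^j$. Since $j$ is arbitrary, its exit time from $\mathcal D$ has infinite mean.

Now let $\{\zeta_n;n\in\mathbb Z\}$ be the stationary chain with marginal law $\nu$. By (d), it passes from the complement of $\mathcal D$ into $\{|h|\le e^{-y}\}$ with positive probability. Considering the last time before this at which it is outside $\mathcal D$, we find $n_0\ge1$ such that
$$\mathbb P\bigl(\zeta_0\notin\mathcal D,\ \zeta_1,\ldots,\zeta_{n_0}\in\mathcal D,\ |\zeta_{n_0}|\le e^{-y}\bigr)>0.$$
By the Markov property, the series on the left below diverges. On the other hand, stationarity gives
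$$\sum_{n=1}^\infty\mathbb P(\zeta_0\notin\mathcal D,\ \zeta_1,\ldots,\zeta_n\in\mathcal D)=\sum_{n=1}^\infty\mathbb P(\zeta_{-n}\notin\mathcal D,\ \zeta_{-n+1},\ldots,\zeta_0\in\mathcal D)\le1,$$
because the events on the right are disjoint. This contradiction proves (i). ∎

## 3. Counterexamples and special cases

Example 3.1 gives conditions under which accessibility is automatic. In Example 3.2, the boundary of the causal region is found explicitly. Examples 3.3 and 3.4 show that the Hölder condition in C2 and the density assumption in C1 cannot be dropped.

**Example 3.1.** Let $d=1$ and $h\ne0$. The average of $\phi_{jh}(h)$ over $0\le j<n$ is $(r(nh)-r(0))/n$. By C1, its modulus is at most $\frac12(1+\rho)|h|$ for large $n$. By the intermediate value theorem, this average equals $\phi_x(h)$ for some $x$. Iterating, we see that the origin is accessible. Thus, under C1–C3, a scalar process is causal if and only if
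$$\mathbb E\log|r'(X_0)|\le0.$$

For general $d$, suppose that $\|Dr\|\le\rho'<1$ outside a compact set. Then $|\phi_x(h)|\le\rho'|h|$ for all sufficiently large $x$, and again the origin is accessible.

**Example 3.2.** Let $d=1$ and $r(x)=a\sin x$, with $a\neq0$. Let $\varepsilon_0$ be the sum of a standard normal variable and an independent uniform variable on $[0,2\pi]$. Then $X_0$ is uniform modulo $2\pi$, C1–C3 hold, and $\lambda=\log|a|-\log2$. The chain is uniformly ergodic for every $a$, and $r$ is a strict contraction only for $|a|<1$. By Theorem 2.1, the process is causal exactly when $|a|\le2$.

For $d\ge2$, let the coordinates of $\varepsilon_0$ be independent with the above law, and let
$$r_i(x)=2\sin x_i+g_i(x_1,\ldots,x_{i-1})\qquad\forall i=1,\ldots,d,$$
where the $g_i$ are smooth and $2\pi$-periodic in each variable. The matrices $Dr(X_t)$ are i.i.d. and triangular, and each diagonal entry has exponent $0$. Hence $\lambda=0$; see [10]. Choosing $x_i=(\pi-h_i)/2$ at the $i$th step annihilates the coordinates of $h$ one at a time, so the origin is accessible. The process is therefore causal, however strong the couplings $g_i$ are.

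**Example 3.3.** If $Dr$ is continuous but not Hölder continuous, then (iv) does not imply (i). Let $d=1$, take the innovations of Example 3.2, and let $\vartheta$ be uniform on $[0,2\pi]$. Define
$$g(v)=c_1+\frac1{40}\sum_{j\ge1}j^{-2}\cos(n_jv),\qquad n_j=2^{2^j},\qquad r(x)=2\int_0^{\sin x}e^{g(v)}\,\mathrm dv,$$
where $c_1$ is chosen so that $\mathbb Eg(\sin\vartheta)=0$. Then $|g|\le\frac1{10}$, the derivative $r'$ is bounded and continuous, C1 and C3 hold, and $\lambda=0$. The origin is accessible by Example 3.1.

The differences $h_t=X_{0,t}(1)-X_{0,t}(0)$, $t\ge1$, form a Markov chain on $[-5,5]\setminus\{0\}$. Given $h_t=h$, let $I$ be the interval with endpoints $\sin(\vartheta\pm h/2)$, and write $\langle\cdot\rangle$ for averages over $I$. The increment of $\log|h_t|$ is distributed as
$$\log\frac{|2\sin(h/2)|}{|h|}+\log|2\cos\vartheta|+\log\langle e^g\rangle.\tag{3.1}$$
Its second moment is bounded uniformly in $h$. We estimate its mean as $h\to0$.

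The first term in (3.1) is $O(h^2)$, and the second has mean $0$. Since $|g|\le\frac1{10}$,
$$\log\langle e^g\rangle\ge\langle g\rangle+\tfrac16\bigl\langle(g-\langle g\rangle)^2\bigr\rangle.$$
On the event $|\cos\vartheta|\ge|h|^{1/2}$, the average $\langle g\rangle$ differs by $O(|h|^{1/2})$ from the average of $g\circ\sin$ over the interval with endpoints $\vartheta\pm h/2$. The latter average has mean $0$, so $\mathbb E\langle g\rangle=O(|h|^{1/2})$.

With probability at least $\frac12$, the interval $I$ has length at least $|h|/2$. On this event, let $j$ be the least index with $n_j\ge h^{-2}$. The covariance of $g(v)$ and $\cos(n_jv)$ over $I$ is $j^{-2}/80+O(|h|)$, and the variance of $g$ over $I$ is at least its square. Put $y=\log(5/|h|)$. Since $j\le C\log y$, the mean of (3.1) is at least $c(\log y)^{-4}$ for large $y$, with $c>0$.

It follows that $y_t=\log(5/|h_t|)$ satisfies
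$$\mathbb E(y_{t+1}^2-y_t^2\mid h_t)\le-1+CI\{y_t\le y_*\}$$
for some $y_*<\infty$. Summing over $t$, we see that $\mathbb P(y_t\le y_*)$ does not tend to $0$. So (iii) fails, and by Remark 2.1 so does (i).

**Example 3.4.** If the innovations have no density, then (i) does not imply $\lambda\le0$. Let $\varepsilon_0$ be uniform on $\{0,1\}$. Let $r$ be smooth with compact support, and such that $r(0)=r(1)=0$ and $r'(0)=r'(1)=2$. Then $X_t=\varepsilon_t$ is a causal stationary solution, with $\lambda=\log2$.

## 4. Suggestions for future research

Three questions are left open. The first is to extend the critical case to autoregressions of higher order, and to models with state-dependent volatility. In those models, regeneration no longer turns the difference of two solutions into an iteration of i.i.d. maps, as it does in Step 1.

The second is whether accessibility can fail under C1–C3 when $d\ge2$. We have no such example. If none exists, then $\lambda\le0$ alone characterizes causality in every dimension.

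The third is to find the rate of convergence in (iii) when $\lambda=0$, since this rate governs the functional dependence coefficients of the process. For $d=1$, comparison with a centered random walk suggests the order $n^{-1/2}$, but we have not proved this.
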